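\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Nonexistence of solitary water waves under a Coriolis forcing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study plane traveling waves of the free surface Euler-Coriolis equations over a flat bottom. The Ostrovsky equation, which models these equations in the long wave regime, has no solitary waves. We prove such an ``antisoliton theorem'' for the full equations. When the rotation is weak but not zero, there is no solitary wave, whatever its amplitude. The threshold on the rotation depends only on a bound for the velocity, on the distance to stagnation and on a lower bound for the Froude number. The same conclusion holds for a strong rotation and, for waves of small amplitude, for every nonzero rotation and every nonzero speed. We make no assumption on the symmetry, the number of crests, the energy or the decay rate. In fact we show that in these regimes every nontrivial steady wave sends energy backwards at a positive rate, which also rules out bores and waves with a tail on one side. The main tool is a minimum principle for a flux function, obtained from a winding number argument.
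\end{abstract}

\section{Introduction}

We consider a layer of homogeneous inviscid water of density $\rho$, lying between the flat bottom $z=-H$ and the free surface $z=\zeta$. It is subject to the gravity $-g\mathbf{e}_z$ and to the Coriolis force with a constant parameter $f$, and surface tension is neglected. Let $\U=(u,v,w)$ be the velocity, $\mathcal{P}$ the pressure, $P_0$ its value at the surface, and $p=(\mathcal{P}-P_0)/\rho+gz$ the dynamic pressure. A plane wave of speed $c>0$ is a solution of the free surface Euler-Coriolis equations that depends only on $x-ct$ and $z$. Writing $x$ for $x-ct$, it satisfies in $\Omega=\{-H<z<\zeta(x)\}$
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&(u-c)u_x+wu_z-fv=-p_x,\\
&(u-c)v_x+wv_z+fu=0,\\
&(u-c)w_x+ww_z=-p_z,\\
&u_x+w_z=0,
\end{aligned}
\right.
\end{equation}
together with
\begin{equation}\label{bc}
w=0\ \text{ at } z=-H,\qquad w=(u-c)\zeta'\ \text{ and }\ p=g\zeta\ \text{ at } z=\zeta .
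\end{equation}

When $f=0$ this problem has the classical solitary waves \cite{FH}, which continue to large amplitude until the crest approaches stagnation \cite{AT}. When $f\neq0$, small long waves are described by the equation of Ostrovsky \cite{Ost},
\[
\partial_X\Big(\partial_Ta+\frac32a\,\partial_Xa+\frac16\partial_X^3a\Big)=\frac12a ,
\]
which Melinand \cite{Mel} related rigorously to the Euler-Coriolis equations. As recalled in \cite{Mel}, this equation has no solitary wave. This is the antisoliton theorem of Leonov \cite{Leo} and of Galkin and Stepanyants \cite{GS}; see also \cite{ZL} and the review \cite{Ste}. The physical explanation is that a KdV soliton loses its energy by radiating inertia-gravity waves \cite{GHO}.

Our purpose is to decide whether this is a property of water waves or only of the model. An approximation theorem cannot settle the question, since it holds on a finite time interval and for small amplitudes. The arguments used for the model do not apply either. They rely on an ordinary differential equation, whereas \eqref{euler} is not even elliptic, and for each $c$ infinitely many linear inertial modes travel at the speed $c$. Such resonances make solitary waves unlikely, but they do not exclude them.

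Nonexistence theorems for the full equations are known without rotation: in infinite depth \cite{Hur,IT}, at subcritical speeds \cite{KLW}, and for fully localized three-dimensional waves \cite{LN}. The results that we know with rotation concern flows of constant vorticity \cite{CY}, or the Equator, where $f=0$ and solitary waves exist (see for instance \cite{Sin}). To our knowledge, there was no antisoliton theorem for \eqref{euler}--\eqref{bc}, even at small amplitude.

The problem has two dimensionless parameters,
\[
\f=\frac{fH}{c}\qquad\text{and}\qquad\g=\frac{gH}{c^2}.
\]
The first is small for oceanic gravity waves, about $2\cdot10^{-3}$ for a long wave over a depth of $4$ km. Given $M\geq1$, we consider the waves such that
\begin{equation}\label{HM}
\frac{c}{M}\leq c-u\leq Mc,\qquad |w|\leq M(c-u),\qquad \g\leq M. \tag{$H_M$}
\end{equation}
Every smooth solitary wave of \cite{AT} satisfies \eqref{HM} for some $M$. We also introduce the quantity
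\begin{equation}\label{defJ}
\J=\frac g2\zeta^2+\int_{-H}^{\zeta}\Big[\frac12|\U|^2-\frac uc\Big(p+\frac12|\U|^2\Big)\Big]dz ,
\end{equation}
which does not depend on $x$. The product $\rho c\J$ is the rate at which energy crosses, from front to back, a vertical plane moving with the wave. We prove that \emph{every nontrivial steady wave, localized or not, satisfies $\J>0$} in each of the following situations:
\begin{itemize}
\item[(i)] \eqref{HM} holds and $0<|\f|\leq\f_0(M)$ (Theorem \ref{weak});
\item[(ii)] \eqref{HM} holds and $|\f|\geq30M^{7/2}$ (Theorem \ref{strong});
\item[(iii)] $f\neq0$ and $|u|+|w|\leq\delta_0c$, where $\delta_0$ is an absolute constant (Theorem \ref{small}).
\end{itemize}
A wave that tends to rest at one end has $\J=0$. Hence there is no solitary wave in these situations (Corollary \ref{final}). The main result is (i). It shows that none of the smooth classical solitary waves survives an arbitrarily weak rotation, and that no train of crests, however long, can replace them. We do not treat waves of large amplitude when $\f$ is of order one; see Remark \ref{open}.

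The paper is organized as follows. In Subsection \ref{nondim} we write the equations in streamline coordinates. Section \ref{secflux} is devoted to a function $\Theta$ that extends to rotating flows the flow force flux function of Kozlov, Lokharu and Wheeler \cite{KLW}, also used by Lokharu \cite{Lok} for the Benjamin-Lighthill conjecture. Their function solves an elliptic equation whose coefficients involve the vorticity. Here the vorticity is created by the wave and we have no bound on it, so that we replace this equation by a topological argument. In Section \ref{secregimes} we treat the three regimes. The idea for (i) is that $\J\leq0$ makes $\Theta$ nonnegative on the boundary, which should prevent the dynamic pressure from vanishing on the bottom, while the rotation forces this pressure to have zero mean.

\subsection{Notations}

\noindent - $S=\R\times(0,1)$, and its points are written $\xi=(x,s)$. Subscripts $x,z,s,\sigma,\tau,Q$ denote partial derivatives.

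\noindent - $C$ is a positive constant that depends only on $M$ and may change from line to line.

\noindent - We identify $\R^2$ with $\mathbb{C}$ when we compute winding numbers, and closed curves are oriented counterclockwise.

\subsection{Nondimensionalization and the streamline formulation}\label{nondim}

\begin{definition}\label{defwave}
A steady wave is a solution of \eqref{euler}--\eqref{bc} with $\zeta\in C^1(\R)$, $\zeta>-H$ and $\U,p\in C^1(\overline\Omega)$, such that $\U$ and $\nabla\U$ are bounded, $\inf(c-u)>0$, and
\begin{equation}\label{mass}
\int_{-H}^{\zeta}(c-u)\,dz=cH .
\end{equation}
It is trivial if $\zeta=0$ and $\U=0$.
\end{definition}

The left-hand side of \eqref{mass} is independent of $x$. The condition is therefore automatic for a wave that tends to rest at one end, and in general it only defines $H$ and the level $z=0$. The bounds in the definition are qualitative, and none of our constants depends on them. They imply that $\zeta$, $p$ and $\nabla p$ are bounded. Negative speeds reduce to positive ones by a half turn about the vertical axis. Changing $v$ into $-v$, we may assume that $f>0$.

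We divide lengths by $H$, velocities by $c$ and $p$ by $c^2$. This amounts to taking $c=H=1$, $f=\f$ and $g=\g$. Following Dubreil-Jacotin \cite{DJ}, we label the streamlines by $s=\int_{-1}^z(1-u)\,dz'\in[0,1]$ and we write them as $z=-1+s+\eta(x,s)$. From now on all the unknowns are functions on $\overline S$. The function $\eta$ is $C^2$, with bounded derivatives up to the second order. We set
\[
\sigma=\eta_s,\qquad\tau=\eta_x,\qquad r=1+\sigma,\qquad\text{so that}\qquad u=\frac\sigma r,\qquad w=-\frac\tau r .
\]
The first two conditions in \eqref{HM} become $M^{-1}\leq r\leq M$ and $|\tau|\leq M$. We also set
\[
K(\sigma,\tau)=\frac{\sigma^2+\tau^2}{2r},\qquad K_\sigma=\frac12-\frac{1+\tau^2}{2r^2},\qquad K_\tau=\frac\tau r,\qquad Q=p-K_\sigma .
\]
The Hessian of $K$ has a positive trace and determinant $r^{-4}$. Thus $K$ is uniformly convex on the range allowed by \eqref{HM}.

\begin{lemma}
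A steady wave satisfies
\begin{equation}\label{system}
v_x=\f\sigma,\qquad Q_x=\f v,\qquad p_s+(K_\tau)_x=0\qquad\text{in }S,
\end{equation}
with $\eta(x,0)=0$, $\eta(x,1)=\zeta$ and $p(x,1)=\g\zeta$. Moreover,
\begin{equation}\label{closed}
\partial_x\Big(\frac{\sigma^2-\tau^2}{2r}+Q\sigma-\frac{v^2}2\Big)=\partial_s(p\tau),
\end{equation}
and $\J$ is constant and given by
\begin{equation}\label{J}
\J=\frac\g2\zeta^2-\int_0^1\Big(\frac{\sigma^2-\tau^2}{2r}+Q\sigma-\frac{v^2}2\Big)ds .
\end{equation}
\end{lemma}

\begin{proof}
In the new variables, $(u-1)\partial_x+w\partial_z$ becomes $-r^{-1}\partial_x$, $\partial_z$ becomes $r^{-1}\partial_s$, and $\partial_x$ becomes $\partial_x+w\partial_s$. The second and third equations of \eqref{euler} give $v_x=\f\sigma$ and $p_s=w_x$. The first one then gives $\partial_x\big(p+\frac12(1-u)^2+\frac12w^2\big)=\f v$, which is $Q_x=\f v$.

Since $(\sigma^2-\tau^2)/2r=K-\tau K_\tau$, the left-hand side of \eqref{closed} equals
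\[
(K_\sigma+Q)\sigma_x-\tau(K_\tau)_x+(Q_x\sigma-vv_x)=p\tau_s+\tau p_s .
\]
The integrand in \eqref{J} equals $p\sigma-\frac12|\U|^2$, and $ds=(1-u)dz$, $\sigma\,ds=u\,dz$. Hence \eqref{J} is \eqref{defJ}. It is constant because of \eqref{closed} and of the boundary conditions.
\end{proof}

\subsection{Useful results}

We use two classical facts on maps of the plane. The first is Morrey's lemma \cite[Theorem 7.19]{GT}: if $\int_{B_\varrho}|DG|^2\leq A\varrho^{2\gamma}$ for all the discs $B_\varrho$ of an open set, with $0<\gamma<1$, then $G$ is locally $\gamma$-H\"older continuous, with a seminorm controlled by $\sqrt A$. The second is the Stoilow factorization \cite[Section 5.5]{AIM}.

\begin{thm}\label{stoilow}
Let $F\in H^1_{\rm loc}$ be a continuous map from a plane domain to $\R^2$ such that $|DF|^2\leq C\det DF$ almost everywhere. Then $F=\phi\circ\chi$, where $\chi$ is an orientation preserving homeomorphism and $\phi$ is holomorphic. In particular, if $F\not\equiv0$, its zeros are isolated and $F$ has a winding number at least $1$ around each of them.
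\end{thm}

\section{A flux function for rotating waves}\label{secflux}

In Subsections \ref{subdef} and \ref{subest} we consider a steady wave satisfying \eqref{HM}, with $0<\f<1$.

\subsection{Definition and useful identities}\label{subdef}

Let $k:\R\to\R$ be defined by $k(0)=k'(0)=0$ and $k''(\sigma)=\bar r^{\,-3}$, where $\bar r$ is the point of $[1/(2M^2),M]$ closest to $1+\sigma$. Then $k(\sigma)=K(\sigma,0)$ whenever $1+\sigma$ lies in this interval. The function
\[
k^*(Q)=\max_{\sigma\in\R}\,\big(-Q\sigma-k(\sigma)\big)
\]
is $C^2$, vanishes with its derivative at $0$, and satisfies $C^{-1}\leq(k^*)''\leq C$. We introduce
\[
F=(p,\tau),\qquad e=\frac{v^2}2+k^*(Q),\qquad\n=|F|^2+e,\qquad\E(x)=\int_0^1e\,ds .
\]
One can think of $e$ as the energy of the inertial oscillation carried by a streamline. The flux function is
\begin{equation}\label{defTheta}
\Theta(x,s)=\int_0^s\Big(\frac{\sigma^2-\tau^2}{2r}+Q\sigma+k^*(Q)\Big)ds' .
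\end{equation}
It is bounded and $C^1$ on $\overline S$. Without rotation, $Q$ depends only on $s$, and $\Theta$ is then essentially the function of \cite{KLW}.

\begin{prop}\label{propTheta}
There are constants $0<c_0\leq C_0$, depending only on $M$, such that
\begin{gather}
\Theta(x,0)=0,\qquad\Theta(x,1)=\frac\g2\zeta^2+\E-\J,\label{Tbc}\\
c_0p^2-C_0\tau^2\leq\Theta_s\leq C_0p^2-c_0\tau^2,\label{Ts}\\
|\Theta_x-p\tau|+|\E'|\leq C\f\int_0^1\n\,ds .\label{Tx}
\end{gather}
Moreover $v^2+Q^2\leq Ce$ and $\sigma^2\leq C\n$.
\end{prop}

\begin{proof}
Equation \eqref{Tbc} follows from \eqref{J}. Let $\Gamma(\sigma,Q)=k(\sigma)+Q\sigma+k^*(Q)$, so that $\Theta_s=\Gamma-\tau^2/2r$. For a fixed $\sigma$, the function $\Gamma(\sigma,\cdot)$ has its minimum $0$ at $Q=-k'(\sigma)$, and its second derivative lies between two positive constants. With $y=Q+k'(\sigma)$ we thus have
\[
C^{-1}y^2\leq\Gamma\leq Cy^2,\qquad|\Gamma_Q|\leq C|y|,
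\]
and $\sqrt\Gamma$ is $C$-Lipschitz with respect to $Q$. For our wave, $y=p+\tau^2/2r^2$. Since $|\tau|\leq M$, we get $y^2\geq\frac12p^2-C\tau^2$, and the lower bound in \eqref{Ts} follows. We also get $|y|\leq C|F|$, and then $|\sigma|\leq C|k'(\sigma)|\leq C(|F|+|Q|)$. This gives the last assertion.

For the upper bound, set $Q_0=Q-p=(1+\tau^2)/2r^2-\frac12$. The maximum that defines $k^*(Q_0)$ is reached when $1+\sigma$ takes the value $r_0=r/\sqrt{1+\tau^2}$, which belongs to $[1/(2M^2),M]$. Therefore
\[
\Gamma(\sigma,Q_0)=\frac{(r-r_0)^2}{2rr_0^2}=\frac{(\sqrt{1+\tau^2}-1)^2}{2r}\leq\Big(\frac M{M+1}\Big)^2\frac{\tau^2}{2r}.
\]
Hence $\sqrt{\Gamma(\sigma,Q)}\leq\frac M{M+1}|\tau|/\sqrt{2r}+C|p|$, and we conclude by Young's inequality.

Finally, \eqref{closed} gives $\Theta_x=p\tau+\int_0^se_x\,ds'$. By \eqref{system}, $e_x=\f v\,\Gamma_Q$, so that $|e_x|\leq C\f|v||F|\leq C\f\n$. This proves \eqref{Tx}.
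\end{proof}

\subsection{Uniform estimates}\label{subest}

We have no control on $Q_s$ or $v_s$. These derivatives do not appear in the system satisfied by $F$, and this is why $F$ is regular.

\begin{prop}\label{propreg}
We have
\begin{equation}\label{distortion}
|DF|^2\leq C\det DF+C\f^2v^2 .
\end{equation}
Moreover, there is $\gamma=\gamma(M)\in(0,\frac12)$ such that, for all $x_0\in\R$ and with $I_\ell=[x_0-\ell,x_0+\ell]$,
\begin{equation}\label{reg}
\|F\|^2_{H^1(I_1\times(0,1))}+\|F\|^2_{C^\gamma(I_1\times[0,1])}+\sup_{I_1}\E\leq C\int_{I_4\times(0,1)}\n .
\end{equation}
\end{prop}

\begin{proof}
We have $p_x=(K_\sigma)_x+\f v$, $p_s=-(K_\tau)_x$ and $\tau_s=\sigma_x$. Thus $|DF|^2\leq C(\sigma_x^2+\tau_x^2+\f^2v^2)$, while the convexity of $K$ gives
\[
\det DF=(K_\sigma)_x\sigma_x+(K_\tau)_x\tau_x+\f v\sigma_x\geq C^{-1}(\sigma_x^2+\tau_x^2)-C\f^2v^2 .
\]
This proves \eqref{distortion}.

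Let $\N_0$ be the integral in \eqref{reg}. By \eqref{Tx}, $\sup_{I_4}\E\leq C\N_0$. Set $G=(p-\g\eta,\tau)$. Since $\g\leq M$ and $|\nabla\eta|^2\leq C\n$, \eqref{distortion} and Young's inequality give
\begin{equation}\label{distG}
|DG|^2\leq C\det DG+C\n .
\end{equation}
The second component of $G$ vanishes at $s=0$ and the first one vanishes at $s=1$. We extend $G$ to $-1<s<2$ by reflection across these two lines, taking the vanishing component odd and the other one even, and we extend $\n$ evenly. The extension is locally Lipschitz and still satisfies \eqref{distG}. We multiply \eqref{distG} by $\chi^2$, where $\chi$ is a cutoff function, and we integrate the Jacobian by parts. For any constant vector $\alpha$, we obtain
\begin{equation}\label{cacc}
\int\chi^2|DG|^2\leq C\int|\nabla\chi|^2|G-\alpha|^2+C\int\chi^2\n .
\end{equation}

Taking $\alpha=0$, we see that $\|G\|_{H^1}^2\leq C\N_0$ on $I_3\times(-\frac12,\frac32)$. The same bound follows for $F$ on $I_3\times(0,1)$. By the trace inequality and the bound on $\E$,
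\begin{equation}\label{slices}
\sup_{x\in I_3}\int_0^1\n\,ds\leq C\N_0 .
\end{equation}
Now let $B_{2\varrho}\subset I_3\times(-\frac12,\frac32)$ be a disc and let $\omega(\varrho)=\int_{B_\varrho}|DG|^2$. We use \eqref{cacc} with $\chi=1$ on $B_\varrho$, $\chi=0$ outside $B_{2\varrho}$, and $\alpha$ equal to the mean of $G$ on $B_{2\varrho}\setminus B_\varrho$. By Poincar\'e's inequality and \eqref{slices},
\[
\omega(\varrho)\leq C\big(\omega(2\varrho)-\omega(\varrho)\big)+C\N_0\varrho .
\]
Hence $\omega(\varrho)\leq\frac C{C+1}\omega(2\varrho)+\N_0\varrho$. By iteration, $\omega(\varrho)\leq C\N_0\varrho^{2\gamma}$ for some $\gamma\in(0,\frac12)$, and Morrey's lemma gives the $C^\gamma$ bound for $G$. Finally, $\eta$ is bounded by $C\sqrt{\N_0}$ in $C^{1/2}(I_1\times[0,1])$. Indeed, $\eta_x$ is a component of $G$, and $\eta_s$ is controlled in $L^2(0,1)$ by \eqref{slices}. The bound for $F=G+(\g\eta,0)$ follows.
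\end{proof}

\subsection{A minimum principle}

The next proposition concerns the objects obtained in the limit $\f\to0$. It rests on a simple observation: up to a homotopy, $\nabla\Theta$ is the square of a complex valued function, so that its winding numbers are even.

\begin{prop}\label{minprinciple}
Let $F=(p,\tau)\not\equiv0$ be continuous on $\overline S$ and $H^1$ on bounded subsets of $S$, with $|DF|^2\leq C\det DF$ and $\tau(x,0)=0$. Let $\Theta$ be locally Lipschitz on $\overline S$, with $\Theta(x,0)=0$. Assume that $\Theta_x=p\tau$ and that \eqref{Ts} holds, almost everywhere. Then:

\noindent(a) $\Theta$ has no local minimum in $S$;

\noindent(b) if $\Theta\geq0$, then $F$ does not vanish on the line $s=0$.
\end{prop}

\begin{proof}
We extend $p$ evenly, and $\tau$ and $\Theta$ oddly, to $|s|<1$. The assumptions are preserved, so Theorem \ref{stoilow} applies to $F$. Consider the continuous vector field
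\[
X=\big((c_0+C_0)p\tau,\ p^2-\tau^2\big).
\]
We use the lower bound in \eqref{Ts} where $p^2\geq\tau^2$, and the upper bound elsewhere. This gives
\begin{equation}\label{pseudo}
X\cdot\nabla\Theta\geq c_0(p^4+\tau^4)\qquad\text{almost everywhere.}
\end{equation}
Let $\Theta^\eps$ be the convolution of $\Theta$ with a radial mollifier. On any compact set where $F\neq0$, \eqref{pseudo} and the continuity of $X$ imply that $X\cdot\nabla\Theta^\eps>0$ for $\eps$ small. Furthermore, on such a set $X$ is homotopic, through nonvanishing fields, to $(2p\tau,p^2-\tau^2)=i(p-i\tau)^2$. Therefore, along a Jordan curve on which $F\neq0$ and for $\eps$ small,
\begin{equation}\label{winding}
\operatorname{wind}(\nabla\Theta^\eps)=\operatorname{wind}(X)=-2\operatorname{wind}(F).
\end{equation}
The smallness of $\eps$ is uniform for the curves lying in a fixed compact subset of $\{F\neq0\}$.

\smallskip
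(a) If $F(\xi)\neq0$, then \eqref{pseudo} shows that $\Theta$ decreases strictly near $\xi$ in the direction $-X(\xi)$. So every local minimum is a zero of $F$. These zeros being isolated, a local minimum $\xi_0$ is strict. Take a small closed disc $B$ centered at $\xi_0$, in which $F$ has no other zero, and a number $t$ with $\Theta(\xi_0)<t<\min_{\partial B}\Theta$. For $\eps$ small, the set $B\cap\{\Theta^\eps=t\}$ is not empty and stays in a fixed compact set that avoids $\xi_0$ and $\partial B$. There $\nabla\Theta^\eps\neq0$, so this set contains a smooth Jordan curve. The field $\nabla\Theta^\eps$ is normal to the curve and its winding number is $1$. This contradicts \eqref{winding}.

\smallskip
(b) By (a), $\Theta>0$ in $S$. Suppose that $F(x_0,0)=0$. Choose $a\in(0,1)$ such that $F$ has no other zero in the square $|x-x_0|\leq a$, $|s|\leq a$. At the points $(x_0\pm a,0)$ we have $\tau=0$ and $p\neq0$. We can thus choose $b\in(0,a)$ such that $c_0p^2-C_0\tau^2>0$ on the two segments $x=x_0\pm a$, $|s|\leq b$. For $\eps$ small, $\Theta^\eps_s>0$ on these segments.

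Fix $t$ with $0<t<\min_{|x-x_0|\leq a}\Theta(x,b)$. For $\eps$ small, the level set $\{\Theta^\eps=t\}$ in the rectangle $[x_0-a,x_0+a]\times[0,b]$ stays at a fixed distance from the horizontal sides, and it meets each vertical side exactly once, transversally. It is a compact one-dimensional manifold with two boundary points. Hence it contains an arc joining the two vertical sides. This arc, its mirror image in $s=0$ and two vertical segments form a Jordan curve $\mathcal C$ around $(x_0,0)$. By Theorem \ref{stoilow} and \eqref{winding}, the winding number of $\nabla\Theta^\eps$ along $\mathcal C$ is at most $-2$.

We now compare $\nabla\Theta^\eps$ with the outward normal $\nu$ of $\mathcal C$. At each of the four corners, we let $\nu$ turn continuously through the smaller angle. On the upper arc, $\nabla\Theta^\eps$ is a positive multiple of $\nu$. On the vertical segments, including their ends, it has a positive vertical component. So $\nabla\Theta^\eps$ is never a negative multiple of $\nu$ on the upper half of $\mathcal C$. Since $\Theta^\eps$ is odd, it is never a positive multiple of $\nu$ on the lower half. The angle between the two vectors thus varies by less than $2\pi$ on each half, and their winding numbers differ by at most $1$. That of $\nu$ is $1$, so that of $\nabla\Theta^\eps$ is nonnegative. This is a contradiction.
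\end{proof}

\section{Nonexistence in different regimes of rotation}\label{secregimes}

\subsection{Weak rotation, waves of arbitrary amplitude}

For a steady wave satisfying \eqref{HM}, we set
\[
m=-\inf_{\overline S}\Theta\geq0,\qquad\N(x)=m+\int_{x-4}^{x+4}\int_0^1\n .
\]
The function $\N$ measures the size of the wave near $x$. It is continuous and bounded, and it vanishes identically only for the trivial wave. The next lemma provides a point where $\Theta$ is almost minimal and $F$ is small compared with this size. It is the only place in this subsection where we need $\f\neq0$.

\begin{lemma}\label{selection}
Consider a steady wave satisfying \eqref{HM}, with $0<\f<1$ and $\J\leq0$. There exists $\xi_*=(x_*,s_*)\in\overline S$ such that
\[
\Theta(\xi_*)\leq-(1-\f)m\qquad\text{and}\qquad|F(\xi_*)|^2\leq C\f\,\N(x_*).
\]
\end{lemma}

\begin{proof}
Suppose first that $m>0$. Let $\xi_*$ minimize $\Theta+\eps\sqrt{1+x^2}$ on $\overline S$, where $0<\eps\leq\f m$ is so small that $\Theta(\xi_*)\leq-(1-\f)m$. By \eqref{Tbc}, $\Theta\geq0$ on $\partial S$, so $\xi_*$ is an interior point. At this point $\Theta_s=0$ and $|\Theta_x|\leq\f m$. The first fact and \eqref{Ts} show that $|p|$ and $|\tau|$ are comparable, so that $|F|^2\leq C|p\tau|$. The second fact, \eqref{Tx} and \eqref{reg} give $|p\tau|\leq C\f\,\N(x_*)$.

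Suppose now that $m=0$. Since $\Theta=\tau=0$ on the bottom, it is enough to find $x_*$ such that $p(x_*,0)^2\leq\f\,\N(x_*)$. Consider the bounded function
\[
\Pi(x)=\int_0^1\Big(\frac\g\f\,v+K_\tau\Big)ds .
\]
By \eqref{system}, $\Pi'=\g\zeta-\int_0^1p_s\,ds=p(\cdot,0)$. By \eqref{reg}, $\Pi^2\leq C\f^{-2}\N$. If $x_*$ did not exist, $\Pi'$ would never vanish and we would have $|\Pi'|\geq\kappa|\Pi|$ on $\R$, for some $\kappa>0$. Then $|\Pi|$ would grow exponentially in one direction, which is impossible.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{weak}
For every $M\geq1$ there exists $\f_0(M)>0$ such that every nontrivial steady wave satisfying \eqref{HM} and $0<|f|H/c\leq\f_0(M)$ has $\J>0$.
\end{thm}

\begin{proof}
Suppose that there is a sequence of nontrivial steady waves satisfying \eqref{HM}, with $\f_n>0$, $\f_n\to0$ and $\J_n\leq0$. We extract subsequences without further notice.

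\medskip
\noindent\textit{Step 1: normalization.} Let $\xi_n=(x_n,s_n)$ be given by Lemma \ref{selection}, and let $\Lambda=5M$. The function $\N_n(x)e^{-\Lambda|x-x_n|}$ reaches a positive maximum. After a translation, we may assume that it does so at $x=0$. With $\lambda_n=\sqrt{\N_n(0)}>0$, we then have
\begin{equation}\label{growth}
\N_n(x)\leq\lambda_n^2\,e^{\Lambda(|x-x_n|-|x_n|)}\leq\lambda_n^2\,e^{\Lambda|x|}\qquad\text{for all }x\in\R .
\end{equation}
We put a hat on $F_n,\eta_n,\sigma_n,Q_n$ when they are divided by $\lambda_n$, and on $\Theta_n,\E_n,m_n$ when they are divided by $\lambda_n^2$. In the rest of the proof, letters without an index denote limits.

By \eqref{growth} and \eqref{reg}, $\hat F_n$ converges to some $F=(p,\tau)\in C^\gamma_{\rm loc}(\overline S)$, locally uniformly in $\overline S$ and weakly in $H^1$ on bounded sets. By \eqref{Ts} and \eqref{Tx}, $\hat\Theta_n$ converges locally uniformly to a locally Lipschitz function $\Theta$, and $\hat\E_n$ converges locally uniformly to a \emph{constant} $\E\geq0$. We may also assume that $\hat m_n\to m$. The Jacobian is weakly continuous in the sense of distributions, so \eqref{distortion} gives $|DF|^2\leq C\det DF$. In the limit, $\tau(x,0)=0$, $\Theta_x=p\tau$, and \eqref{Ts} holds almost everywhere. Finally,
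\begin{equation}\label{limits}
\Theta\geq-m,\qquad\Theta(x,0)=0,\qquad\Theta(x,1)\geq\E,\qquad m+8\E+\int_{-4}^4\int_0^1|F|^2=1 .
\end{equation}
If $(x_n)$ is bounded, then $\xi_n\to\xi_\infty=(x_\infty,s_\infty)$, and Lemma \ref{selection} and \eqref{growth} give
\begin{equation}\label{touch}
\Theta(\xi_\infty)=-m,\qquad F(\xi_\infty)=0 .
\end{equation}

We claim that $F\not\equiv0$. Otherwise $\Theta\equiv0$ by \eqref{Ts}, and then $\E=0$ and $m=1$ by \eqref{limits}. Since $m_n\leq\N_n(x_n)\leq\lambda_n^2e^{-\Lambda|x_n|}$, this forces $x_n\to0$, and \eqref{touch} is contradicted. Proposition \ref{minprinciple} therefore applies to $F$ and $\Theta$.

\medskip
\noindent\textit{Step 2: reduction to two cases.} Suppose that $(x_n)$ is bounded. By \eqref{touch} and Proposition \ref{minprinciple}(a), $s_\infty\notin(0,1)$. If $s_\infty=0$, then $m=0$, and \eqref{touch} contradicts Proposition \ref{minprinciple}(b). Hence $s_\infty=1$. Then $-m\geq\E$ by \eqref{limits}, so that
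\begin{equation}\label{caseA}
m=\E=0,\qquad\Theta(x_\infty,1)=0,\qquad F(x_\infty,1)=0 .\tag{A}
\end{equation}

Suppose instead that $|x_n|\to\infty$, say $x_n\to-\infty$, the other case being symmetric. By \eqref{growth}, $\N_n(x)\leq\lambda_n^2e^{\Lambda x}$ for $x\geq x_n$. Using \eqref{reg}, we get $m+\E+|F(x,s)|^2\leq Ce^{\Lambda x}$ on $\overline S$. Hence
\begin{equation}\label{caseB}
m=\E=0,\qquad0\leq\Theta(x,s)\leq Ce^{\Lambda x}.\tag{B}
\end{equation}

\medskip
\noindent\textit{Step 3: in both cases the limit is irrotational.} Since $\E=0$, we have $\hat Q_n\to0$ in $L^2$ on bounded sets. As $|F_n|\leq C+|Q_n|$ and $F\not\equiv0$, the sequence $(\lambda_n)$ is bounded, and we may assume that $\lambda_n\to\lambda\geq0$. The definition of $Q_n$ can be written in the two forms
\[
\frac{1+\tau_n^2}{r_n^2}=1-2p_n+2Q_n,\qquad(1+r_n)\hat\sigma_n=2r_n^2(\hat p_n-\hat Q_n)+\lambda_n\hat\tau_n^2 .
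\]
They show that $1-2\lambda p\geq M^{-2}$, that $r_n\to r$ almost everywhere, and that $\hat\sigma_n\to\sigma$ in $L^2$ on bounded sets, where
\[
r=\Big(\frac{1+\lambda^2\tau^2}{1-2\lambda p}\Big)^{1/2}\in[M^{-1},M],\qquad\sigma=\frac{2r^2p+\lambda\tau^2}{1+r}.
\]
In particular, $r$ and $\sigma$ are continuous on $\overline S$ and belong to $H^1_{\rm loc}(S)$. Moreover, $\hat\eta_n$ converges in $L^2$ on bounded sets to a function $\eta\in C^1(\overline S)$ with $\nabla\eta=(\tau,\sigma)$ and $r=1+\lambda\sigma$. Passing to the limit in \eqref{system} and \eqref{defTheta}, we find
\begin{equation}\label{limiteq}
p_s+\Big(\frac\tau r\Big)_x=0,\qquad\Theta_x=p\tau,\qquad\Theta_s=\frac{\sigma^2-\tau^2}{2r}.
\end{equation}

We return to physical variables by setting $z=s+\lambda\eta(x,s)$. This is a $C^1$ diffeomorphism from $\overline S$ onto the closure of
\[
D=\{(x,z):\ 0<z<1+\lambda\eta(x,1)\},
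\]
and $D$ contains the strip $0<z<1/M$. Let $u=\sigma/r$ and $w=-\tau/r$, so that $p=u-\frac\lambda2(u^2+w^2)$ and $r(1-\lambda u)=1$. In the variables $(x,z)$ we have $\eta_z=u$ and $\eta_x=-w$, hence $u_x+w_z=0$. The first equation of \eqref{limiteq} becomes $rp_z=w_x-\lambda rww_z$, which reduces to $u_z=w_x$. Thus $u-iw$ is a holomorphic function of $x+iz$. The other two equations become
\[
\Theta_z=\frac{u^2-w^2}2,\qquad\Theta_x=-uw,\qquad\text{that is,}\qquad\Theta_z+i\Theta_x=\frac12(u-iw)^2 .
\]
Therefore $\Theta$ is harmonic in $D$. It is positive in $D$, because $m=0$ and because of Proposition \ref{minprinciple}(a).

\medskip
\noindent\textit{Step 4: conclusion.} A positive harmonic function in a disc of radius $R$ satisfies $|\nabla\log\Theta|\leq2/R$ at the center. With $R=1/(2M)$, we get $\Theta\geq\kappa e^{-4M|x|}$ on the line $z=1/(2M)$, for some $\kappa>0$. Since $\Lambda=5M$, this rules out \eqref{caseB}.

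In case \eqref{caseA}, let $\varrho$ be the distance to the point of $\partial D$ that corresponds to $(x_\infty,1)$. Near this point $|\nabla\Theta|\leq C|F|^2=O(\varrho^{2\gamma})$, so that $\Theta=O(\varrho^{1+2\gamma})$. On the other hand, $\partial D$ is $C^1$. Hence $D$ contains, except for its vertex, a small closed circular sector of opening $\pi/(1+\gamma)$ with its vertex at this point. Let $\theta$ be the angle with the axis of the sector. By the maximum principle, $\Theta\geq\kappa\varrho^{1+\gamma}\cos((1+\gamma)\theta)$ in the sector for some $\kappa>0$. The two estimates are incompatible as $\varrho\to0$.
\end{proof}

\subsection{Strong rotation}

The two other regimes rely on integral identities of Pohozaev and Rellich type. Given $L>0$, we write $\iint$ and $\|\cdot\|$ for the integral and the $L^2$ norm on $(-L,L)\times(0,1)$. We set
\[
A=\iint\frac{\sigma^2}r,\qquad W=\iint\frac{\tau^2}r,\qquad N=\iint v^2,\qquad Z=\g\int_{-L}^L\zeta^2dx,
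\]
and
\[
d=\sigma K_\sigma+\tau K_\tau=\Big(1-\frac u2\Big)\frac{\sigma^2+\tau^2}{r},\qquad V(x,s)=\int_0^sv\,ds' .
\]

\begin{lemma}\label{identities}
Consider a nontrivial steady wave with $\f>0$ and $\J\leq0$. As $L\to\infty$, and uniformly in $s\in[0,1]$,
\begin{gather}
Z+W+3N\leq A+o(A),\label{I1}\\
\int_{-L}^L(p\eta)(x,s)\,dx=\int_0^s\int_{-L}^L(d-v^2)+o(A),\label{I2}\\
\iint(1-2s)\Big(\frac{\sigma^2-(1+2\sigma)\tau^2}{r^2}-v^2\Big)=o(A),\label{I3}\\
\iint Q\eta=-\iint vV+o(A),\qquad\f\|\eta\|^2=-\iint V\tau+o(A).\label{I4}
\end{gather}
\end{lemma}

\begin{proof}
From \eqref{system} we obtain
\begin{gather*}
Q\sigma=\f^{-1}(Qv)_x-v^2,\qquad(p\eta)_s+(\eta K_\tau)_x=d+Q\sigma,\qquad V_x=\f\eta,\\
\partial_s\Big(K-\sigma p-\frac{v^2}2\Big)=\partial_x\big(\sigma K_\tau-\f^{-1}Qv_s\big).
\end{gather*}
In the last identity, $v_{sx}=\f\sigma_s$ exists and is continuous, because $v_x=\f\sigma$ is $C^1$. We use the first identity to eliminate $Q\sigma$ each time it appears. Then \eqref{I1} comes from integrating \eqref{J}, and \eqref{I2} from integrating the second identity. The third one gives \eqref{I4} after an integration by parts. To get \eqref{I3}, we multiply the last identity by $s(1-s)$ and we use $K-\sigma K_\sigma=((1+2\sigma)\tau^2-\sigma^2)/2r^2$.

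It remains to estimate the boundary terms at $x=\pm L$. Each of them is a product of bounded functions, one of which is $\tau$, $Q$, $v$ or $V$. Let $Y=A+W+N$, which increases with $L$ and is positive for $L$ large. If $Y\to\infty$, the boundary terms are $o(Y)$. If $Y$ remains bounded, the Lipschitz functions $\sigma,\tau,v$ tend to $0$ uniformly as $|x|\to\infty$. Since $p=\g\zeta+\partial_x\int_s^1K_\tau\,ds'$, the averages of $p$ over intervals of any fixed length then tend to $0$. As $p$ is Lipschitz, $p\to0$ uniformly, and thus $Q\to0$. The boundary terms are again $o(Y)$. Finally, \eqref{I1} with the error $o(Y)$ gives $Y\leq2A+o(Y)$, so that $o(Y)=o(A)$.
\end{proof}

\begin{thm}\label{strong}
Every nontrivial steady wave satisfying \eqref{HM} and $|f|H/c\geq30M^{7/2}$ has $\J>0$.
\end{thm}

\begin{proof}
Suppose that $\J\leq0$. Since $u<1$, we have $d\geq\sigma^2/2r$. By \eqref{I2} with $s=1$ and by \eqref{I1},
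\[
\frac A2\leq Z+N+o(A)\leq Z+\frac{A-Z}3+o(A).
\]
Thus, for $L$ large, $A\leq5Z=10\g\iint\eta\sigma\leq10\g\|\eta\|\sqrt{MA}$, that is $A\leq100M\g^2\|\eta\|^2$. By \eqref{I4}, $\f\|\eta\|^2\leq\sqrt{MNW}+o(A)$. Hence
\begin{equation}\label{fbound}
\f A\leq100M^{3/2}\g^2\sqrt{NW}+o(A).
\end{equation}
So far we have only used that $r\leq M$. Now \eqref{I1} gives $2\sqrt{3NW}\leq A+o(A)$, and therefore $\f\leq29M^{3/2}\g^2<30M^{7/2}$.
\end{proof}

\subsection{Arbitrary rotation, waves of small amplitude}

We show that a small wave with $\J\leq0$ must have a nearly critical speed and a weak rotation, which is the regime of the Ostrovsky equation. Theorem \ref{weak} then excludes it.

\begin{thm}\label{small}
There exists an absolute constant $\delta_0>0$ with the following property. For all $g,H,c>0$ and all $f\neq0$, every nontrivial steady wave such that $|u|+|w|\leq\delta_0c$ has $\J>0$.
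\end{thm}

\begin{proof}
Suppose that $\J\leq0$ and that $|u|+|w|\leq\delta\leq\frac14$ in dimensionless variables. Then $|\sigma|,|\tau|,|\eta|\leq2\delta$. In this proof the constants implied by $O(\cdot)$ are absolute, and $L$ is large enough for the terms $o(A)$ to be absorbed in $O(\delta A)$.

By \eqref{I2} with $s=1$, we have $Z+N=\iint d+o(A)\geq(1-\frac\delta2)A+o(A)$. Comparing with \eqref{I1}, we get
\begin{equation}\label{longwave}
W+N=O(\delta A),\qquad Z=A+O(\delta A).
\end{equation}
Then \eqref{I3} gives $\iint(1-2s)\sigma^2=O(\delta A)$. Integrating \eqref{I2} with respect to $s$, we obtain
\[
\iint p\eta=\iint(1-s)\sigma^2+O(\delta A)=\frac A2+O(\delta A).
\]
On the other hand, $p=\sigma+Q+O(\sigma^2+\tau^2)$, and $\iint Q\eta=O(\delta A)$ by \eqref{I4} and \eqref{longwave}. Hence
\[
\iint p\eta=\iint\sigma\eta+O(\delta A)=\frac Z{2\g}+O(\delta A).
\]
Together with \eqref{longwave}, these two relations give $\g=1+O(\delta)$ when $\delta$ is small. Then \eqref{fbound} with $M=2$ and \eqref{longwave} give $\f=O(\delta)$. If $\delta$ is smaller than an absolute constant, the wave therefore satisfies \eqref{HM} with $M=2$, and $0<\f\leq\f_0(2)$. This contradicts Theorem \ref{weak}.
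\end{proof}

\subsection{The antisoliton theorem}

\begin{cor}\label{final}
Consider a steady wave with $f\neq0$, and assume one of the following:
\begin{itemize}
\item[(i)] \eqref{HM} holds and $|f|H/c\leq\f_0(M)$;
\item[(ii)] \eqref{HM} holds and $|f|H/c\geq30M^{7/2}$;
\item[(iii)] $|u|+|w|\leq\delta_0c$.
\end{itemize}
If $\zeta\to0$ and $\U\to0$ uniformly in $z$, either as $x\to+\infty$ or as $x\to-\infty$, then the wave is trivial. In particular there is no solitary wave, no bore advancing into still water, and no generalized solitary wave with a tail on one side only.
\end{cor}

\begin{proof}
Since $p$ is bounded and $\J$ is constant, \eqref{defJ} gives $\J=0$. We apply Theorem \ref{weak}, \ref{strong} or \ref{small}.
\end{proof}

Neither $f\neq0$ nor $c\neq0$ can be dropped. For $f=0$ there are the classical solitary waves. For $c=0$, any smooth localized profile $\zeta>-H$ gives a geostrophic equilibrium, with $u=w=0$, $v=g\zeta'/f$ and $p=g\zeta$.

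\begin{remark}\upshape
For zonal waves, one may keep the horizontal component $\tilde f\mathbf e_y$ of the rotation. It adds $\tilde f(w,0,-u)$ to the left-hand side of the momentum equations. In dimensional variables this term is the gradient of $-\tilde fc\,\eta$, where $\eta$ is the vertical displacement of the streamlines. Its only effect is to replace $g$ by $g-\tilde fc$. When $g>\tilde fc$, Corollary \ref{final} thus applies, with this effective gravity, at every latitude except the Equator.
\end{remark}

\begin{remark}\label{open}\upshape
The constant $\f_0(M)$ comes from a compactness argument and is not explicit. We do not know whether it stays positive as $M\to\infty$, that is, as the wave approaches stagnation or its speed tends to zero. We also leave open the waves that are not small and for which $\f_0(M)<|\f|<30M^{7/2}$. We expect that there is no solitary wave in these cases either.
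\end{remark}

\end{document}
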